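\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{rem}[para]{\bf Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\bG}{{\mathbf G}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\Can}{C^{\rm an}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Pf}{{\it Proof. }}

\begin{document}

\title[Distribution algebras over local function fields]{Infinite tensor products and analytic distribution algebras over local function fields}
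\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper develops a structure theory for the irreducible locally analytic representations of simple groups over local fields of characteristic $p$. We attach a $p$-adic highest weight to every such representation, determine its annihilator in the distribution algebra, and find exactly which dimensions occur.

\vskip8pt

Patel, Schmidt and Strauch \cite{PSS} identified a central reduction of an analytic distribution algebra of ${\rm GL}_2$ with a ring of differential operators, in order to gain access to locally analytic representations. Over $p$-adic fields much is now known. Distribution algebras of compact groups are Fr\'echet--Stein \cite{ST}, absolutely irreducible admissible representations have infinitesimal characters \cite{DS}, there is a Bernstein inequality \cite{AW1,SS}, and there are localization theorems \cite{HPSS,A}. All of this rests on noetherian completions of enveloping algebras.

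In characteristic $p$ the definitions still make sense, as Gr\"af observed. Linden \cite{L1,L2} has worked out the foundations, described the representations coming from Drinfeld's upper half space, and constructed the Orlik--Strauch functors. We know of no earlier result about general irreducible representations in this setting. The noetherian method is in fact unavailable (Theorem 4). It will be replaced here by a description of the reductions of the distribution algebra in terms of infinite tensor products of matrix algebras.

\vskip8pt

Let $F$ be a local field of characteristic $p$, let $\bG$ be an absolutely almost simple, simply connected group over $F$, and let $H\subset\bG(F)$ be an open subgroup. There is no condition on $p$, and $\bG$ need not be split. Coefficients are taken in a finite extension $E/F$ which splits $\bG$. Let $X\supset X_+\supset X_1$ be the sets of all, of dominant, and of $p$-restricted weights. Write $L(\nu)$ for the simple algebraic representation of highest weight $\nu$, and $L(\nu)^{(i)}$ for its $i$-th Frobenius twist. Every $\lambda\in X\otimes\Zp$ has a unique expansion $\lambda=\sum_{i\ge0}p^i\lambda_i$ with digits $\lambda_i\in X_1$. By a {\it representation} we mean a locally analytic representation on a space of compact type, and {\it irreducible} means topologically irreducible. No admissibility is assumed.

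\vskip8pt

{\bf Theorem 1.} (Thm. \ref{tensor}) {\it For every irreducible representation $V$ of $H$ there is a unique $\lambda\in X\otimes\Zp$, the weight of $V$, such that for all $r\ge1$
$$V\simeq L(\lambda_0)\otimes L(\lambda_1)^{(1)}\otimes\cdots\otimes L(\lambda_{r-1})^{(r-1)}\otimes V_r\;,$$
where $V_r$ is an irreducible representation on which the $r$-th Frobenius kernel acts trivially. The center of the hyperalgebra acts on $V$ by scalars. Moreover, $V$ is the tensor product of an algebraic and a smooth representation if and only if $\lambda\in X_+$.}

\vskip8pt

Let $Z$ be the intersection of $H$ with the center of $\bG$. It acts on $V$ by a character $\omega$. The next result says that outside the locally algebraic case the distribution algebra $D(H)$ has no other invariants than $\lambda$ and $\omega$ by which to distinguish annihilators.

\vskip8pt

{\bf Theorem 2.} (Thm. \ref{primitive}, Cor. \ref{faithful}) {\it If $\lambda\notin X_+$, the annihilator of $V$ in $D(H)$ depends only on $(\lambda,\omega)$, and it is maximal among the proper closed two-sided ideals. If $H$ is compact, every such pair $(\lambda,\omega)$ occurs. If in addition $Z=1$, the Iwasawa algebra of $H$ acts faithfully on $V$.}

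\vskip8pt

For compact $H$ this lists all annihilators of irreducible representations, because those with $\lambda\in X_+$ are the finite-dimensional ones described in Theorem 1. The models for this statement are Duflo's theorem \cite{D} and the faithfulness theorem of Ardakov and Wadsley \cite{AW2}.

To measure size we use Kolmogorov's functional dimension $\Dim V$, recalled in \ref{estimates}. It equals $d$ for the locally analytic functions on a compact $d$-dimensional manifold, and it takes the place of the canonical dimension. Call $V$ {\it strongly admissible} if it is a closed subrepresentation of $\Can(K)^m$ for some compact open $K\subset H$ and some $m$. Put
$$h(\lambda)=\limsup_{r\to\infty}\;\frac1r\sum_{i<r}\log_p\dim L(\lambda_i)\;.$$

{\bf Theorem 3.} (Thm. \ref{dimension}) {\it Every irreducible representation of weight $\lambda$ has dimension at least $h(\lambda)$. If $H$ is compact, the dimensions of the irreducible strongly admissible representations of weight $\lambda$ fill exactly the real interval
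$$[\,h(\lambda),\,2h(\lambda)\,]\;.$$
If $\bG$ is split, then $\bG(F)$ has an irreducible strongly admissible representation of weight $\lambda$ and dimension $h(\lambda)$.}

\vskip8pt

Thus Bernstein's inequality has a sharp counterpart, in which the bound depends on the digits of the weight. For ${\rm SL}_2$ and $\lambda=1/(1-p)$ the bound is $\log 2/\log p$. If $N$ is the dimension of the flag variety, then $h$ takes all values in $[0,N]$. For compact $H$ every real number in $[0,2N]$ is therefore the dimension of an irreducible strongly admissible representation.

\vskip8pt

{\bf Theorem 4.} (Thm. \ref{noeth}) {\it Let $H$ be compact. Every continuous homomorphism from $D(H)$ to a noetherian Banach algebra has finite-dimensional image. In particular $D(H)$ is not Fr\'echet--Stein. It even has a principal left ideal which is not closed.}

\vskip8pt

Theorems 1 and 4 are proved in section \ref{sec2}. The algebraic input is the theory of Curtis and Steinberg, and the use of $p$-adic weights for the hyperalgebra goes back to Haboush \cite{Ha}. The main step towards Theorems 2 and 3 is the irreducibility criterion \ref{criterion}. It is based on a family of algebraically simple Banach modules, constructed in section \ref{sec3}, which are modelled on von Neumann's infinite tensor products \cite{vN} and on the product states of Glimm's algebras \cite{Gl}. The passage from these modules to the group follows the pattern of the Mackey arguments used over $p$-adic fields \cite{OS,B}. We do not classify irreducible representations up to isomorphism, and we do not prove a localization theorem.

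\vskip8pt

{\bf Notation.} The valuation ring of $E$ is $\fro$, and $\varpi$ is a uniformizer. We write $\Can(H)$ for the space of $E$-valued locally analytic functions, with $H$ acting by $(hf)(g)=f(gh)$. Its dual $D(H)$ consists of compactly supported distributions. For the basic theory in characteristic $p$ we refer to \cite[ch. 1]{L1} and \cite[sec. 3, 4]{L2}. Since $E$ is discretely valued, the Hahn--Banach theorem holds and weakly bounded sets are bounded \cite{S}. Subsections \ref{taylor}, \ref{algebras}, section \ref{sec3} and subsection \ref{crit} are valid for every simply connected semisimple group split by $E$, and they will also be applied to $\bG\times\bG$.

\section{Distribution algebras in characteristic $p$}\label{sec2}

\subsection{The groups $\bbG(n)$ and Taylor expansions}\label{taylor}
Fix a split group $\bbG$ over $\Fp$, with split maximal torus $\bbT$, and an isomorphism $\bG_E\simeq\bbG_E$. Thus $H\subset\bbG(E)$. Let $x_1,\dots,x_d$ be the usual coordinates on the big cell, normalized to vanish at the identity. Regular functions on $\bbG$ have expansions in $\Fp[[x]]$. For $n\ge1$ the polydisc $|x|\le|\varpi|^n$ is a rigid-analytic group $\bbG(n)$ over $E$. The groups
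$$H_n=H\cap\bbG(n)(E)$$
are open pro-$p$ subgroups of $H$, and they form a basis of neighborhoods of $1$.

Local coordinates on $\bG$ defined over $F$ are related to $x$ by an invertible convergent substitution over $E$. Hence for $f\in\Can(H)$ and $g\in H$ there is a unique convergent expansion
$$f(gx)=\sum_{m\in\bbN^d}c_m(f,g)\,x^m$$
for $x\in H$ near $1$. Let $C\subset H$ be compact and open. A subset of $\Can(C)$ is bounded if and only if, for some $n$, the functions $x\mapsto f(gx)$, for $f$ in the subset and $g\in C$, are restrictions to $H_n$ of uniformly bounded rigid functions on $\bbG(n)$. In that case there is a constant $c$ with
\begin{equation}\label{cauchy}
|c_m(f,g)|\le c\,|\varpi|^{-n|m|}\;.
\end{equation}

Let $\cD={\rm Dist}(\bbG)$ be the hyperalgebra over $\Fp$, with basis $\partial^{[m]}$ dual to the monomials $x^m$. The distribution algebra $\cD_r$ of the $r$-th Frobenius kernel is spanned by the $\partial^{[m]}$ with all $m_j<p^r$. The algebra $\cD_E=\cD\otimes E$ is a subalgebra of $D(H)$. It acts on every representation by continuous operators, it preserves closed invariant subspaces, and $huh^{-1}=\Ad(h)u$. We encode the Taylor expansion of $f$ at $g$ in the linear form
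$$\tau_gf:\cD_E\to E\;,\qquad \tau_gf(u)=(uf)(g)\;,$$
so that $\tau_gf(\partial^{[m]})=c_m(f,g)$.

\subsection{The algebras $\cA_\lambda$}\label{algebras}
We use the following theorems of Curtis and Steinberg \cite[II.3.15--3.17]{J}. For $\nu_0,\dots,\nu_{r-1}\in X_1$ one has
$$L\Big(\sum_{i<r}p^i\nu_i\Big)\simeq\bigotimes_{i<r}L(\nu_i)^{(i)}\;.$$
These modules are defined over $\Fp$, they are absolutely simple over $\cD_r$, and every simple $\cD_r$-module occurs among them exactly once.

Fix $\lambda\in X\otimes\Zp$. Put $L_i=L(\lambda_i)^{(i)}$, taken over $E$ with its $\Fp$-structure, and write $\sigma_i$ for the action of $\bbG$ on it. The matrix of $\sigma_i(g)$ is obtained from the matrix of $g$ on $L(\lambda_i)$ by raising all entries to the power $p^i$. For a finite interval $J\subset\bbN$ let $(L_J,\sigma_J)$ be the tensor product of the $(L_i,\sigma_i)$ with $i\in J$. We abbreviate $[0,r)$ to ${<}r$ and set
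$$\ell_r=\dim L_{<r}\;,\qquad \cA_r=\End(L_{<r})\;,\qquad \cA=\cA_\lambda=\varinjlim_r\cA_r\;,$$
with transition maps $a\mapsto a\otimes1$. The algebra $\cA$ is simple with center $E$. As $\cD_r$ acts trivially on $L_i$ for $i\ge r$, its actions on the $L_{<r}$ combine to a homomorphism
$$\pi:\cD_E\longrightarrow\cA\;.$$
It maps $\cD_r$ onto the $\Fp$-form of $\cA_r$, and it intertwines $\Ad(g)$ with conjugation by the $\sigma_{<r}(g)$. Its kernel is denoted by $I_\lambda$. The ideals $I_\lambda$ are maximal and pairwise distinct.

\begin{rem}
Let $\rho$ be half the sum of the positive roots. For $\lambda=-\rho$ every $L(\lambda_i)$ is the Steinberg module. The Andersen--Haboush isomorphism \cite[II.3.19]{J} then identifies $\cA_\lambda$ with the ring of global differential operators on the line bundle of weight $-\rho$ over the flag variety. In this sense the completions of section \ref{sec3} are relatives of the rings studied in \cite{PSS}. We will not need this fact.
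\end{rem}

\subsection{The tensor product theorem}

\begin{thm}\label{tensor}
Let $V$ be an irreducible representation of $H$.

(a) There is a unique $\lambda\in X\otimes\Zp$ with $I_\lambda V=0$. In particular, the center of $\cD_E$ acts by scalars.

(b) For every $r$ one has $V\simeq L_{<r}\otimes V_r$, where $V_r$ is irreducible and $\cD_r$ acts trivially on $V_r$. This property characterizes $\lambda$.

(c) $V$ is the tensor product of an algebraic and a smooth representation if and only if $\lambda\in X_+$.
\end{thm}

\Pf (a) This is Clifford's argument. The algebra $\cD_r\otimes E$ is finite-dimensional, so $V$ contains one of its simple modules, say with annihilator $\mathfrak m$. This module extends to $\bbG$, and so $\mathfrak m$ is stable under $\Ad(H)$. The vectors killed by $\mathfrak m$ form a non-zero closed invariant subspace, which must be $V$. Hence $V$ is isotypic over $\cD_r$, of a type $\bigotimes_{i<r}L(\lambda_i)^{(i)}$. Restriction from $\cD_{r+1}$ to $\cD_r$ shows that the digits $\lambda_i$ do not depend on $r$. They define $\lambda$.

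(b) Let $V_r={\rm Hom}_{\cD_r}(L_{<r},V)$, a closed subrepresentation of $L_{<r}^*\otimes V$. The evaluation map $L_{<r}\otimes V_r\to V$ is continuous and $H$-equivariant. Since $\cD_r\otimes E$ acts through $\End(L_{<r})$, this map has a continuous inverse given by matrix units. A closed invariant subspace $W\subset V_r$ yields the closed invariant subspace $L_{<r}\otimes W$, so $V_r$ is irreducible. Conversely, such a decomposition determines the type of $V$ over $\cD_r$.

(c) The condition $\lambda\in X_+$ means that almost all digits vanish. In that case $L_{<r}$ and $V_r$ are independent of $r$ for large $r$. All of $\cD$ then acts trivially on $V_r$, so its orbit maps are locally constant. Conversely, suppose $V$ is such a tensor product. Its algebraic factor is simple, say $L(\nu)$, and $\cD$ acts through this factor. Hence $\lambda=\nu$. \qed

\subsection{Noetherian completions}

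\begin{thm}\label{noeth}
Let $H$ be compact.

(a) A continuous homomorphism $\phi$ from $D(H)$ to a left or right noetherian Banach algebra $A$ has finite-dimensional image.

(b) There is $\mu\in D(H)$ such that $D(H)\mu$ is not closed.

(c) $D(H)$ is not a Fr\'echet--Stein algebra.
\end{thm}

\Pf (a) The algebra ${\rm Dist}(\bbT)\otimes E$ consists of the locally constant functions on $X\otimes\Zp$. Its image in $A$ is the algebra of locally constant functions on a closed subset $\Sigma$. A noetherian ring has no infinite family of non-zero orthogonal idempotents, so $\Sigma$ is finite.

Let $e_\alpha^{(k)}$ be the divided powers of a root vector. For large $k$ we can choose a locally constant $\psi$ which is $1$ on $\Sigma$ and $0$ on $\Sigma-k\alpha$. The relation
$$e_\alpha^{(k)}\,\psi=\psi(\,\cdot-k\alpha)\,e_\alpha^{(k)}$$
gives $\phi(e_\alpha^{(k)})=0$. By the Poincar\'e--Birkhoff--Witt basis of $\cD$, the space $A_0=\phi(\cD_E)$ is finite-dimensional.

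As $y$ runs through the unit ball of $A'$, the forms $y\circ\phi$ make up a bounded subset of $D(H)'=\Can(H)$. They are therefore represented by their Taylor series on a common subgroup $H_n$. If $y$ kills $A_0$, this series is zero. It follows that $\phi(H_n)\subset A_0$. Thus $\phi(H)$ spans a finite-dimensional space, and the span of $H$ is dense in $D(H)$.

(b) Choose non-zero orthogonal idempotents $\varepsilon_1,\varepsilon_2,\dots$ in ${\rm Dist}(\bbT)$. The continuous seminorm $q(\mu)=\sup_m|\mu(x^m1_{H_1})|$ is a norm on $\cD_E$. Let $q'$ be a continuous seminorm with $q(\mu\mu')\le q'(\mu)q'(\mu')$. Choose non-zero $c_j\in\fro$ so small that $\mu'=\sum c_j\varepsilon_j$ converges and $|c_j|q'(\varepsilon_j)/q(\varepsilon_j)\to0$. Put $\mu=\sum c_j^2\varepsilon_j$. Every $\varepsilon_j$ lies in $D(H)\mu$, so $\mu'$ lies in the closure of this ideal. If $\mu'=\xi\mu$, then $\varepsilon_j=c_j\xi\varepsilon_j$. This gives $q(\varepsilon_j)\le|c_j|q'(\xi)q'(\varepsilon_j)$ for all $j$, which is false.

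(c) Otherwise, by (a), every continuous seminorm would have a kernel of finite codimension. This fails for $q$. \qed

\section{Completed infinite tensor products}\label{sec3}

\subsection{The Banach algebras $\hA_R$}
We write $|\cdot|$ for the maximum norm on an $E$-vector space with an $\Fp$-structure. Fix $\lambda$ and a real number $R>1$. On $\End(L_i)$ put
$$\|a\|=\inf\left\{\max\big(|c|,R^{p^i}|b|\big)\;\Big|\;a=c\cdot1+b,\ c\in E,\ b\in\End(L_i)\right\}\;.$$
This norm is submultiplicative. Any $\Fp$-basis containing $1$ is orthogonal for it, with $\|1\|=1$ and with all other members of norm $R^{p^i}$. We give $\cA$ the tensor product norm and denote its completion by $\hA_R$.

Suppose $R|\varpi|^n<1$. The entries of $\sigma_i(x)-1$ lie in $(x_1^{p^i},\dots,x_d^{p^i})\Fp[[x]]$, so this function has norm at most $(R|\varpi|^n)^{p^i}$ on $\bbG(n)$. Therefore
$$\sigma(x)=\lim_{r\to\infty}\sigma_{<r}(x)$$
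is a rigid-analytic function on $\bbG(n)$ with values in $\hA_R$. It is multiplicative, and its Taylor coefficients are the elements $\pi(\partial^{[m]})$.

If $I_\lambda f=0$, then every $\tau_gf$ is a linear form on $\cA$. Let $C\subset H$ be compact and open, with $CH_n=C$. We say that such an $f$ is {\it $(R,n)$-good on $C$} if, for all $g\in C$, the form $\tau_gf$ extends continuously to $\hA_R$ and
$$f(gx)=\tau_gf(\sigma(x))\qquad\mbox{for all }x\in H_n\;.$$

\begin{lemma}\label{good}
Let $I_\lambda f=0$, and let $C$ be compact and open. For all large $R$, and all $n$ which are large in terms of $R$, the function $f$ is $(R,n)$-good on $C$.
\end{lemma}

\Pf Choose $n_0$ such that $f$ is given by rigid functions on the cosets $gH_{n_0}$, $g\in C$, and satisfies (\ref{cauchy}) with $n_0$. The algebra $\cA$ has an orthogonal basis consisting of $1$ and of $\Fp$-rational tensors $b=b_0\otimes\cdots\otimes b_{r-1}$ with $\|b\|\ge R^{p^{r-1}}$. Such a tensor is $\pi(u)$ for some $u\in\cD_r$, and so
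$$|\tau_gf(b)|\le c\,|\varpi|^{-n_0dp^r}\;.$$
Thus $\tau_gf$ is continuous as soon as $R\ge|\varpi|^{-n_0dp}$. For $n\ge n_0$ with $R|\varpi|^n<1$, both $f(gx)$ and $\tau_gf(\sigma(x))$ are rigid on $\bbG(n)$, and they have the same Taylor coefficients. \qed

\subsection{Simple modules attached to product covectors}
Divide $\bbN$ into consecutive finite intervals $J_0,J_1,\dots$, called {\it blocks}. A {\it product covector} is a sequence $w=(w_j)$ of non-zero elements $w_j\in L_{J_j}^*$. We regard $L_J^*$ as a right module over $\End(L_J)$, and we form the right $\cA$-module
$$M(w)=\varinjlim_j\;L_{J_0}^*\otimes\cdots\otimes L_{J_{j-1}}^*\;,$$
with transition maps $m\mapsto m\otimes w_j$. It is generated by the vector $w_0\otimes w_1\otimes\cdots$, which we also call $w$. We give $M(w)$ the quotient norm for $a\mapsto wa$ and write $M_R(w)$ for its completion.

This norm can be computed block by block. Give $L_{J_j}^*$ the quotient norm for $a\mapsto w_ja$. Then $\|w_j\|=1$, because $w_ja=w_j$ is impossible when $1-a$ is invertible. These quotient maps have isometric linear sections. The norm on $M(w)$ is therefore the tensor product of the norms on the $L_{J_j}^*$. In particular it is a norm, and $\|w\|=1$.

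\begin{prop}\label{simple}
The $\hA_R$-module $M_R(w)$ is simple as an abstract module.
\end{prop}

\Pf Let $m\ne0$. Choose a block boundary $r$ and an element $m_0\in L_{<r}^*\subset M(w)$ with $\|m-m_0\|<\|m_0\|$. There is a linear form on $L_{<r}^*$ of norm $\|m_0\|^{-1}$ which takes the value $1$ at $m_0$. Hence there is $a\in\cA_r$ with $m_0a=w$ whose operator norm on $L_{<r}^*$ is $\|m_0\|^{-1}$. By the tensor product description, $a$ has the same operator norm on $M_R(w)$. Thus $\|ma-w\|<1$. It follows that $ma=w(1+b)$ for some $b\in\hA_R$ with $\|b\|<1$. Since $1+b$ is a unit, $m$ generates the module. \qed

\vskip8pt

We measure the distance between lines by ${\rm dist}(v,v')=|v\wedge v'|/(|v||v'|)$.

\begin{prop}\label{inequivalent}
Let $w$ and $w'$ have the same blocks, and suppose that $M_R(w)$ and $M_R(w')$ are isomorphic as abstract modules. Then
$${\rm dist}(w_j,w_j')<R^{-p^i}$$
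for all but finitely many blocks of the form $J_j=\{i\}$.
\end{prop}

\Pf Let $m\in M_R(w)$ be the image of $w'$, and choose $m_0\in L_{<r}^*$ as in the last proof. Let $J_j=\{i\}$ with $i\ge r$, and give $L_i^*$ the quotient norm defined by $w_j$. Let $e\in\End(L_i)$ act on $L_i^*$ as a projection of norm one onto $Ew_j'$. Then $1-e$ kills $w'$, and hence it kills $m$. Therefore
$$\|m_0\|\cdot\|w_j(1-e)\|=\|m_0(1-e)\|\le\|m_0-m\|<\|m_0\|\;.$$
So the line $Ew_j'$ contains a vector $w_j(1+a)$ with $\|a\|<1$. Write $a=c+b$ with $|c|<1$ and $|b|<R^{-p^i}$. The assertion follows. \qed

\section{Irreducible representations and primitive ideals}

\subsection{An irreducibility criterion}\label{crit}
Let $w$ be a product covector all of whose terms are $\Fp$-rational. For $g\in H$ let $wg$ be the product covector $(w_j\sigma_{J_j}(g))_j$. A pair $(\nu,u)$, with $\nu\in X_1$ and $u$ an $\Fp$-rational covector on $L(\nu)$, is {\it recurrent} if there are infinitely many blocks $J_j=\{i\}$ with $\lambda_i=\nu$ and $w_j=u$. There are only finitely many recurrent pairs. Let $S_w\subset H$ be the subgroup fixing the line $Eu$ for every one of them.

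Given a closed subgroup $Q\subset H$ and a character $\chi:Q\to E^\times$, let $V(w,Q,\chi)$ be the space of $f\in\Can(H)$ such that, for all $g\in H$,
\begin{enumerate}
\item[(i)] $f(qg)=\chi(q)f(g)$ for all $q\in Q$;
\item[(ii)] $\tau_gf$ factors through the map $\cD_E\to M(wg)$, $u\mapsto(wg)\pi(u)$.
\end{enumerate}
This is a closed subspace killed by $I_\lambda$. It is $H$-invariant because $\tau_g(hf)(u)=\tau_{gh}f(\Ad(h^{-1})u)$. It is also stable under multiplication by $1_U$ for every open and closed $U\subset H$ with $QU=U$.

\begin{thm}\label{criterion}
If $Q\supset S_w$, then $V=V(w,Q,\chi)$ has no closed $H$-invariant subspace other than $0$ and $V$.
\end{thm}

\Pf Let $W\ne0$ be a closed invariant subspace, and let $\mu\in D(H)$ kill $W$. By the Hahn--Banach theorem we must show that $\mu$ kills $V$. Let $C$ be a compact open set supporting $\mu$.

\vskip8pt

{\it 1. A formula for $\mu$.} Let $R|\varpi|^n<1$ and $CH_n=C$. Choose a set $\Gamma\subset C$ of representatives for the finitely many double cosets $QgH_n$ which meet $C$. Every coset of $H_n$ in $C$ has the form $qgH_n$ with $q\in Q$ and $g\in\Gamma$. For $g\in\Gamma$ put
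$$m_g=(wg)\cdot\sum_{qgH_n\subset C}\chi(q)\int_{H_n}\sigma(x)\,d\mu(qgx)\;\in M_R(wg)\;,$$
where one $q$ is chosen for each coset. Suppose $f\in V$ is $(R,n)$-good on $C$. Then $\tau_gf$ is a continuous form on $M_R(wg)$, and $\tau_{qg}f=\chi(q)\tau_gf$ on $\hA_R$. Consequently
\begin{equation}\label{formula}
\mu(hf)=\sum_{g\in\Gamma}\tau_gf\big(m_g\,\sigma(h)\big)\qquad\mbox{for }h\in H_n\;.
\end{equation}
If moreover $f\in W$, the left side vanishes. Taking Taylor coefficients in $h$ and using the density of $\cA$, we get
\begin{equation}\label{vanishing}
\sum_{g\in\Gamma}\tau_gf(m_g\,a)=0\qquad\mbox{for all }a\in\hA_R\;.
\end{equation}

{\it 2. Cutting off.} Let $f\in W$, and let $U=QU$ be open and closed. We claim that $1_Uf\in W$. Consider the continuous map
$$H\longrightarrow\prod_{(\nu,u)\ \rm recurrent}\bbP(L(\nu)^*)\;,\qquad g\mapsto(Eug)\;.$$
Its fibers are the cosets $S_wg$. The compact sets $C\cap U$ and $C\setminus U$ thus have disjoint images. So there is $\epsilon>0$ such that for any $g\in C\cap U$ and $g'\in C\setminus U$ some recurrent pair has ${\rm dist}(ug,ug')\ge\epsilon$. At the infinitely many blocks $\{i\}$ which carry this pair, the terms of $wg$ and $wg'$ have distance at least $\epsilon^{p^i}$.

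Take $R>1/\epsilon$ and $n$ so large that $f$ is $(R,n)$-good on $C$ and that $C\cap U$ is a union of cosets of $H_n$. By \ref{simple} and \ref{inequivalent}, the modules
$$\bigoplus_{g\in\Gamma\cap U}M_R(wg)\qquad\mbox{and}\qquad\bigoplus_{g\in\Gamma\setminus U}M_R(wg)$$
are semisimple and have no common constituent. The submodule generated by $(m_g)_{g\in\Gamma}$ therefore contains $(1_U(g)m_g)_{g\in\Gamma}$. The function $1_Uf$ is also $(R,n)$-good on $C$, so (\ref{formula}) and (\ref{vanishing}) give
$$\mu(1_Uf)=\sum_{g\in\Gamma\cap U}\tau_gf(m_g)=0\;.$$
This holds for every $\mu$ which kills $W$, and the claim follows.

\vskip8pt

{\it 3. Conclusion.} Let $f'\in V$. Since $W$ is non-zero and invariant, there are $f_1,\dots,f_s\in W$ without a common zero on $C$. Choose $R$ and $n$ such that $f',f_1,\dots,f_s$ are $(R,n)$-good on $C$. For $g\in\Gamma$ pick $k$ with $f_k(g)\ne0$. By step 2 we may apply (\ref{vanishing}) to $1_{QgH_n}f_k$. It shows that the non-zero form $\tau_gf_k$ kills $m_g\hA_R$. As $M_R(wg)$ is simple, $m_g=0$. Now (\ref{formula}) gives $\mu(f')=0$. \qed

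\begin{para}\label{functions}{\it Explicit functions.}
Let $v_j\in L_{J_j}$ be $\Fp$-rational vectors with $\langle w_j,v_j\rangle=1$ for almost all $j$. The product
$$f_v(x)=\prod_j\langle w_j,\sigma_{J_j}(x)v_j\rangle$$
converges in $\Fp[[x]]$ and defines a rigid function of norm at most one on $\bbG(1)$. It satisfies condition (ii) at every $g\in H_1$. Indeed, if $r$ is a block boundary, the factors beyond $r$ are invariant under the $r$-th Frobenius kernel. So for $u\in\cD_r\otimes E$ the value $\tau_gf_v(u)$ is a constant multiple of $\langle w_{<r}\sigma_{<r}(g)\pi(u),v_{<r}\rangle$, where $w_{<r}$ and $v_{<r}$ are the tensor products over the blocks before $r$.

Suppose that $Q$ fixes each line $Ew_j$, acting on it by a character $\theta_j$, and that $\chi=\prod_j\theta_j$ on $Q\cap H_1$. We extend $f_v$ to $QH_1$ by (i), and by zero to the rest of $H$. The result lies in $V(w,Q,\chi)$. In particular this space is non-zero. This applies to $Q=Z$ and any $\chi$, because $Z$ has order prime to $p$ and so meets $H_1$ trivially.
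\end{para}

\subsection{Annihilators}
The group $Z$ is a finite subgroup of $\bbT(E)$. Its order is prime to $p$ and its characters take values in $E$. It therefore acts on any irreducible representation by a character.

\begin{thm}\label{primitive}
Let $\lambda\notin X_+$, and let $\omega$ be a character of $Z$. Let $P_{\lambda,\omega}\subset D(H)$ be the closed two-sided ideal generated by $I_\lambda$ and the elements $z-\omega(z)$, $z\in Z$.

(a) Every irreducible representation of weight $\lambda$ on which $Z$ acts by $\omega$ has annihilator $P_{\lambda,\omega}$. This annihilator is maximal among the proper closed two-sided ideals.

(b) If $H$ is compact, such a representation exists.
\end{thm}

\Pf (a) The orthogonal of $P_{\lambda,\omega}$ is
$$C_{\lambda,\omega}=\{f\in\Can(H)\mid I_\lambda f=0,\ zf=\omega(z)f\mbox{ for all }z\in Z\}\;.$$
We show that it has no non-trivial closed subspace which is stable under left and right translations.

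We apply \ref{criterion} to $H\times H\subset(\bG\times\bG)(F)$. Take the weight whose $i$-th digit corresponds to $L(\lambda_i)^*\boxtimes L(\lambda_i)$, take blocks of length one, and let $w_i$ be the canonical pairing. Some digit $\nu\ne0$ occurs infinitely often in $\lambda$. Since $\bbG$ is almost simple, only central elements act on $L(\nu)$ by scalars. Hence
$$S_w=\{(q,qz)\mid q\in H,\ z\in Z\}\;.$$
Put $Q=S_w$ and $\chi(q,qz)=\omega(z)$.

For $f\in C_{\lambda,\omega}$ let $\tilde f(g_1,g_2)=f(g_1^{-1}g_2)$. This function satisfies (i). Write $g=g_1^{-1}g_2$, and let $\iota$ be the antipode. For $u_1,u_2\in\cD_r\otimes E$ we have
$$\tau_{(g_1,g_2)}\tilde f\,(u_1\otimes u_2)=\tau_gf\big(\Ad(g^{-1})(\iota u_1)\cdot u_2\big)\;.$$
This is a linear function of $\pi(\iota u_1)\sigma_{<r}(g)\pi(u_2)\in\End(L_{<r})$. Viewed as a covector on $L_{<r}^*\otimes L_{<r}$, that endomorphism is the image of $u_1\otimes u_2$ in $M(w(g_1,g_2))$. So $\tilde f$ satisfies (ii). Thus $f\mapsto\tilde f$ identifies $C_{\lambda,\omega}$ with a closed invariant subspace of $V(w,Q,\chi)$, and our claim follows from \ref{criterion}.

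The matrix coefficients of a representation as in (a) span a non-zero subspace of $C_{\lambda,\omega}$ which is stable under both translations. This subspace is dense, so the annihilator is $C_{\lambda,\omega}^\perp=P_{\lambda,\omega}$. The orthogonal of a strictly larger closed ideal is a proper closed subspace of $C_{\lambda,\omega}$ stable under both translations, and hence it is zero.

(b) Take blocks of length one, and choose $w$ such that $(\nu,u)$ is recurrent for every non-zero $\Fp$-rational covector $u$ on $L(\nu)$. An operator which fixes all these lines is a scalar, so $S_w=Z$. By \ref{criterion} and \ref{functions}, the representation $V(w,Z,\omega)$ is irreducible. \qed

\begin{cor}\label{faithful}
Let $H$ be compact, and let $V$ be irreducible of weight $\lambda\notin X_+$, with $Z$ acting by $\omega$. The annihilator of $V$ in $\fro[[H]]\otimes_\fro E$ is generated by the elements $z-\omega(z)$.
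\end{cor}

\Pf The functions in $C_{\lambda,\omega}$ have no common zero, and this space is stable under multiplication by locally constant functions on $H/Z$. It is therefore uniformly dense in the space of continuous functions on which $Z$ acts by $\omega$. By \ref{primitive}, a measure kills $V$ if and only if it kills this direct summand of $C(H,E)$. \qed

\section{The dimensions of irreducible representations}

\subsection{Two estimates}\label{estimates}
Let $V$ be a space of compact type. For bounded $\fro$-submodules $B,B'\subset V$ let $n(B,B';k)\in[1,\infty]$ be the least $n\ge1$ such that
$$B\subset S+\varpi^kB'$$
for some subspace $S\subset V$ of dimension at most $n$. Following Kolmogorov \cite{K}, up to normalization, put
$$\Dim V=\sup_B\;\inf_{B'}\;\limsup_{k\to\infty}\frac{\log n(B,B';k)}{\log k}\;.$$
This is an invariant of the topological vector space $V$. For a sequence of positive integers $(m_r)$ we write $\gamma(m_r)=\limsup_r\frac1r\log_pm_r$. Thus $h(\lambda)=\gamma(\ell_r)$.

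\begin{lemma}\label{lower}
Let $\phi_r:V\to E^{m_r}$ be linear maps. Suppose that there are a bounded submodule $B$ and an integer $c\ge0$ with $\phi_r(B)\supset\varpi^{cp^r}\fro^{m_r}$ for all $r$. Suppose also that for every bounded $B'$ there is an integer $c'\ge0$ with $\phi_r(B')\subset\varpi^{-c'p^r}\fro^{m_r}$ for all $r$. Then $\Dim V\ge\gamma(m_r)$.
\end{lemma}

\Pf Let $k=(c+c'+1)p^r$ and $B\subset S+\varpi^kB'$. The lattice $\Lambda=\varpi^{cp^r}\fro^{m_r}$ satisfies $\Lambda\subset\phi_r(S)+\varpi\Lambda$. By Nakayama's lemma $\phi_r(S)=E^{m_r}$. Hence $n(B,B';k)\ge m_r$. \qed

\begin{lemma}\label{upper}
Let $H$ be compact, and let $V\subset\Can(H)^s$ be a closed subspace. Suppose that for all $g\in H$ and all $r$ the map $f\mapsto\tau_gf|_{\cD_r}$ has rank at most $m_r$ on $V$. Then $\Dim V\le\gamma(m_r)$.
\end{lemma}

\Pf Let $B$ be a bounded submodule. Its members are rigid of norm at most $c$ on the cosets of $H_n$, for some $c$ and $n$. Let $B'$ consist of all $f\in V$ which are rigid of norm at most $c$ on the cosets of $H_{n+1}$. Consider the map
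$$f\mapsto(\tau_gf|_{\cD_r})_g\;,$$
where $g$ runs through representatives of $H/H_{n+1}$. A function in its kernel has no Taylor coefficients of degree less than $p^r$ at these points. By (\ref{cauchy}), the kernel on $B$ lies in $\varpi^{p^r}B'$. The image of $B$ is bounded, so it is a free $\fro$-module of rank at most $[H:H_{n+1}]m_r$. Lifting a basis gives
$$n(B,B';k)\le[H:H_{n+1}]\,m_r\qquad\mbox{for }k\le p^r\;.$$
Apply this for $p^{r-1}<k\le p^r$. \qed

\subsection{Bernstein's inequality and its converse}

\begin{thm}\label{dimension}
Let $\lambda\in X\otimes\Zp$.

(a) If $V\ne0$ is a representation killed by $I_\lambda$, then $\Dim V\ge h(\lambda)$. If $V$ is strongly admissible, then also $\Dim V\le2h(\lambda)$.

(b) If $H$ is compact, every number in $[h(\lambda),2h(\lambda)]$ is the dimension of an irreducible closed subrepresentation of $\Can(H)$ of weight $\lambda$.

(c) If $\bG$ is split, then $\bG(F)$ has an irreducible strongly admissible representation of weight $\lambda$ and dimension $h(\lambda)$.
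\end{thm}

\Pf (a) Choose $v\in V$ and $y\in V'$ with $y(v)=1$. The orbit map of $v$ is analytic near $1$. So for some $n$ the vectors $\varpi^{n|m|}\partial^{[m]}v$ span a bounded $\fro$-module $B$. We have $\varpi^{ndp^r}\cD_rv\subset B$.

Let $e_{jk}$ be $\Fp$-rational matrix units in $\cA_r$. They lie in $\pi(\cD_r)$. Since $\sum_ky(e_{kk}v)=1$, there is an index $k$ with $|y(e_{kk}v)|\ge1$. Define
$$\phi_r:V\to E^{\ell_r}\;,\qquad\phi_r(v')=\big(y(e_{kj}v')\big)_j\;.$$
It sends $e_{jk}v$ to $y(e_{kk}v)$ times the $j$-th basis vector. This verifies the first hypothesis of \ref{lower}.

If $B'$ is bounded, the functions $x\mapsto y(xv')$, $v'\in B'$, form a weakly bounded subset of $\Can(H_1)$, because distributions act continuously on $V$. This subset is then bounded, and (\ref{cauchy}) gives the second hypothesis. Hence $\Dim V\ge\gamma(\ell_r)=h(\lambda)$.

If $V\subset\Can(K)^s$, each component of $\tau_gf|_{\cD_r}$ factors through $\cA_r$. The upper bound follows from \ref{upper} with $m_r=s\ell_r^2$.

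\vskip8pt

(b) For $\lambda\in X_+$ we have $h(\lambda)=0$ and take $L(\lambda)$. Now let $\lambda\notin X_+$, so that $\ell_r\to\infty$.

\vskip8pt

{\it 1. A dimension formula.} Let $w$ be an $\Fp$-rational product covector with $S_w=Z$. By \ref{criterion} and \ref{functions}, the representation $V=V(w,Z,1)$ is irreducible of weight $\lambda$. Put $m_r=\dim w\cA_r$. We claim that
$$\Dim V=\gamma(m_r)\;.$$
Since $\dim(wg)\cA_r=m_r$ for all $g$, the upper bound follows from \ref{upper}. For the lower bound let $\phi_r(f)$ be the restriction of $\tau_1f$ to $w\cA_r$, written in an $\Fp$-rational basis. The second hypothesis of \ref{lower} follows from (\ref{cauchy}). The functions $f_v$ of \ref{functions} span a bounded $\fro$-module $B$. The $v_j$ may be chosen arbitrarily in the blocks which meet $[0,r)$, so the $\phi_r(f_v)$ span $\mathbb F_p^{m_r}$. Thus $\phi_r(B)\supset\fro^{m_r}$, which proves the claim.

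If $r$ lies inside a block $J_j=[a,b)$, let $t_r$ be the rank of the tensor $w_j\in L_{[a,r)}^*\otimes L_{[r,b)}^*$. At a block boundary let $t_r=1$. Then $m_r=\ell_rt_r$.

\vskip8pt

{\it 2. The choice of $w$.} Fix $0\le\theta\le1$ and a digit $\nu\ne0$ which occurs infinitely often. We construct $w$ in stages $k=1,2,\dots$. Each stage begins with finitely many blocks of length one. We choose them so that every non-zero $\Fp$-rational covector on $L(\nu)$ is used at some position with digit $\nu$. This ensures that $S_w=Z$.

Let $a$ be the next free position. Choose $s>a$ with
$$\tfrac1s\log_p\ell_s\ge h(\lambda)-\tfrac1k\qquad\mbox{and}\qquad\tfrac1s\log_p(2\ell_a)\le\tfrac1k\;.$$
Put $t=\min(\lfloor\ell_s^\theta\rfloor,\ell_s/\ell_a)$, and choose $b>s$ with $\ell_b/\ell_s\ge t$. Order the tensor basis of $L_{[a,s)}^*$ lexicographically, position $a$ being the most significant, and let $e_1,\dots,e_t$ be its first $t$ members. Let $e_1',\dots,e_t'\in L_{[s,b)}^*$ be linearly independent and $\Fp$-rational. The stage ends with the block $[a,b)$ and the covector $\sum_{m=1}^te_m\otimes e_m'$.

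For $a\le r\le s$ the tensors $e_m$ have $\lceil t\ell_r/\ell_s\rceil$ different initial segments in $L_{[a,r)}^*$. Hence
$$t_r\le\lceil\ell_s^{\theta-1}\ell_r\rceil\le2\ell_r^\theta\;.$$
For $s\le r\le b$ we have $t_r\le t\le\ell_r^\theta$. Therefore $\gamma(m_r)\le(1+\theta)h(\lambda)$. On the other hand $t_s=t\ge\ell_s^\theta/(2\ell_a)$, and the choice of $s$ gives the opposite inequality. So $\Dim V=(1+\theta)h(\lambda)$.

\vskip8pt

(c) We may take $\bG=\bbG_F$, and we put $H=\bG(F)$. Choose $r_0$ such that every digit $\lambda_i$ with $i\ge r_0$ occurs infinitely often. Put $\lambda'=\sum_{i\ge r_0}p^i\lambda_i$, so that $h(\lambda')=h(\lambda)$. For the weight $\lambda'$ take blocks of length one, and let $w_i\in L(\lambda_i')^*$ be an $\Fp$-rational generator of the line which is stable under a fixed Borel subgroup. Then $S_w=P(F)$ for a parabolic subgroup $P$, and $P$ acts on the $i$-th of these lines by an algebraic character $\eta_i$. Choose a continuous retraction $\langle\cdot\rangle$ of $F^\times$ onto its group of principal units, and put
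$$\chi(q)=\prod_i\langle\eta_i(q)\rangle^{p^i}\;.$$
By \ref{criterion} and \ref{functions}, the space $W=V(w,P(F),\chi)$ is non-zero and irreducible.

Let $K$ be the group of points of $\bbG$ over the valuation ring of $F$. Since $H=P(F)K$, restriction to $K$ identifies $W$ with a closed subspace of $\Can(K)$. Thus $W$ is a strongly admissible representation of weight $\lambda'$.

Finally let $V=L\otimes W$ with $L=L(\lambda-\lambda')$. By Steinberg's theorem $V$ is killed by $I_\lambda$. The algebra $\cD_{r_0}$ acts trivially on $W$ and absolutely irreducibly on $L$. So every closed invariant subspace of $V$ is the tensor product of $L$ with a closed invariant subspace of $W$, and $V$ is irreducible. It is strongly admissible because $L\otimes\Can(K)\simeq\Can(K)^{\dim L}$. As all blocks have length one, \ref{upper} gives $\Dim V\le h(\lambda)$. By (a) we have equality. \qed

\begin{rem}
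One has $\dim L(\nu)\le p^N$ for $\nu\in X_1$, with equality for $\nu=(p-1)\rho$. Using this digit on a set of positions of prescribed density, and the digit $0$ elsewhere, we see that $h$ takes every value in $[0,N]$. An infinite set of density zero gives irreducible representations of dimension zero which are not locally algebraic. For compact $H$ with $Z=1$ they are nevertheless faithful over the Iwasawa algebra, by \ref{faithful}.
\end{rem}

\end{document}
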